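# The Power of Lorentz Quantum Computer with Intermediate Measurements

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how the power of the Lorentz quantum computer (LQC) depends on the number $r$ of intermediate measurement rounds. For every $r\ge1$, a polynomial-time LQC decides exactly the languages that a randomized classical computer decides with $r$ batches of parallel queries to PP. Any constant number of rounds gives exactly $\mathrm{BP}\cdot\mathrm{PP}$. The parity of $N$ oracle bits takes $\Theta(N^{1/(2r+1)})$ oracle calls, with constants independent of $r$, and exact counting has the same complexity for each fixed $r$. With $O(\log N)$ rounds, one oracle call suffices to count exactly. Relative to a random oracle, two positive round bounds give the same class if and only if they agree up to a constant factor, and no fixed polynomial number of rounds reaches $\mathrm P^{\sharp\mathrm P}$. All results also hold for quantum computing with adaptive postselection.

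## I. Introduction

One way to learn which physical principles limit computation is to change one of them and identify the resulting complexity class. The best-known example is Aaronson's theorem that a quantum computer with postselection decides exactly PP [1].

The Lorentz quantum computer (LQC) of He, Wang and Wu [2] is another such model. Besides qubits it has hyperbolic bits (hybits), which evolve by Lorentz transformations and have only one observable basis state. Zhang and Wu [3] defined its bounded-error polynomial-time class BLQP and concluded that $\mathrm{BLQP}=\mathrm P^{\sharp\mathrm P}$.

The two inclusions in that equality concern different machines. The definition of BLQP forbids gates after a measurement, and the upper bound of Ref. [3] is proved for that model. The algorithm for $\mathrm P^{\sharp\mathrm P}$, however, chooses each circuit after reading the previous answer. To find the power of LQC, one has to count measurement rounds as a resource.

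The two extremes are understood from work on closely related models. With a final measurement only, nonunitary circuits decide exactly PP [1,4]. Barch and Lidar [4] also point out that an adaptive classical controller leads to $\mathrm P^{\sharp\mathrm P}$. With polynomially many measurements, adaptive postselection contains $\mathrm{BPP}^{\mathrm{PP}}$, as shown by Hiromasa, Mizutani, Takeuchi and Tani [5], and Miloschewsky and Podder [6] proved equality. The parity of $N$ bits needs $\Omega(N)$ queries at the first extreme [7], while Ref. [6] computes it with $O(\log N)$ queries using correlated measurements. To our knowledge, the range between these extremes has not been characterized.

Here we characterize that range. Let $\mathrm{BLQP}[r]$ be the class obtained with $r$ intermediate rounds, and let $Q_r$ be the corresponding number of oracle calls. Precise definitions are in Sec. II.

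**Result 1.** For all $N\ge1$ and $r\ge0$,

$$
Q_r(\mathrm{PARITY}_N)=\Theta\big(N^{1/(2r+1)}\big),\qquad
Q_r(\mathrm{PARITY}_N)\le Q_r(\mathrm{COUNT}_N)=O\big((r+1)N^{1/(2r+1)}\big), \tag{1}
$$

with absolute constants. With a single oracle call, both problems take $\Theta(\log N)$ rounds.

**Result 2.** Let $\mathrm{BPP}^{\mathrm{PP}}_{\parallel r}$ denote randomized polynomial time with $r$ batches of parallel PP queries. For every round bound $r(n)\ge1$ and every constant integer $c\ge1$,

$$
\mathrm{BLQP}[r]=\mathrm{BLQP}[cr]=\mathrm{BPP}^{\mathrm{PP}}_{\parallel r}. \tag{2}
$$

In particular, $\mathrm{BLQP}[c]=\mathrm{BP}\cdot\mathrm{PP}$.

**Result 3.** With probability one over a random oracle $O$, for all round bounds $r,r'\ge1$,

$$
\mathrm{BLQP}[r']^O\subseteq\mathrm{BLQP}[r]^O\iff r'(n)/r(n)\text{ is bounded}. \tag{3}
$$

Relative to such an oracle, no single class $\mathrm{BLQP}[r]$ contains $\mathrm P^{\sharp\mathrm P}$.

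| Intermediate rounds | Polynomial-time class | Oracle calls for parity |
|---|---|---|
| none | PP (essentially Refs. [1,4]) | $\Theta(N)$ (from Ref. [7]) |
| a constant $r\ge1$ | $\mathrm{BP}\cdot\mathrm{PP}$ | $\Theta(N^{1/(2r+1)})$ |
| any $r\ge1$ | $\mathrm{BPP}^{\mathrm{PP}}_{\parallel r}$ | $\Theta(N^{1/(2r+1)})$ |
| no restriction | $\mathrm{BPP}^{\mathrm{PP}}$ (essentially Refs. [5,6]) | $1$ |

*Table I. The power of LQC as a function of the number of measurement rounds.*

Section II defines the model. Section III gives the algorithms for parity and counting, and Sec. IV proves the lower bound. Results 2 and 3 are proved in Sec. V. Section VI compares LQC with postselection and improves the known upper bound on quantum computing with non-collapsing measurements.

## II. Theoretical Model of LQC with Intermediate Measurements

We use the universal gates of Refs. [2,3]. They are the Hadamard gate $H$ on qubits, the gate $T=\mathrm{diag}(1,e^{-i\pi/4})$ on either kind of bit, the gate $\tau=\sqrt2\sigma_z+i\sigma_x$ on hybits, and controlled-$\sigma_z$ on any pair of bits. A hybit starts in the observable state $|0)$. Its other basis state $|1)$ is unobservable.

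Since $\tau^2=I$ and $\tau\sigma_z=\sqrt2+\sigma_y$, two $\tau$ gates and two controlled-$\sigma_z$ gates give the CV gate of Ref. [3]. This gate applies $V=e^{\chi\sigma_y}$, with $\cosh\chi=3$, to a hybit when a control qubit is in $|1\rangle$. Apply it $k$ times to a fresh hybit that is never used again. On the observable part of the state, the effect on the control qubit is proportional to

$$
|1\rangle\langle1|+\frac1{\cosh k\chi}\,|0\rangle\langle0|,\qquad \cosh k\chi\ge3^k. \tag{4}
$$

A *measurement round* reads any chosen set of qubits in the computational basis. Let $P_y$ project those qubits onto the string $y$ and all hybits onto $|0)$. By the rule of Ref. [2], the outcome $y$ has probability

$$
\frac{\|P_y\psi\|^2}{\sum_{y'}\|P_{y'}\psi\|^2}, \tag{5}
$$

where the norm is Euclidean. The computation continues from $P_y\psi$. Our proofs are unchanged if the hybits are instead left unprojected in the continuing state.

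A circuit with $r$ *intermediate rounds* has stages $0,1,\dots,r$. Each stage is a sequence of gates followed by one round. Measured qubits may control later gates. The list of outcomes so far is called the *record*. The denominator in Eq. (5) must be nonzero after every record that can occur.

***Definition of* BLQP[*r*].** A round bound is a polynomially bounded function $r(n)$ computable in time polynomial in $n$. A language is in $\mathrm{BLQP}[r]$ if it is decided by a uniform family of polynomial-size circuits with $r(n)$ intermediate rounds. The answer is a designated qubit read in the last round, and it must be correct with probability at least $2/3$.

Thus $\mathrm{BLQP}[0]$ is the class BLQP of Ref. [3].

In the black-box setting the input is $x\in\{\pm1\}^N$, and an oracle call maps $|i,b\rangle$ to $x_i^b|i,b\rangle$ for $b\in\{0,1\}$. Up to Hadamard gates, this is the oracle of Ref. [3]. We write $Q_r(F)$ for the least number of calls with which a circuit with $r$ intermediate rounds outputs $F(x)$ with probability at least $2/3$ for every $x$. As usual in query complexity, other gates are not counted. The function $\mathrm{PARITY}_N$ is $\mathrm{par}(x)=\prod_ix_i$. The function $\mathrm{COUNT}_N$ is the number of entries equal to $-1$, which is the black-box form of $\sharp$SAT.

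## III. LQC Algorithms for Parity and Counting

### A. Reusing the oracle calls

We first describe the black-box model in terms of polynomials. A *scheme* of degree $d$ with $k$ stages has a finite outcome set at each stage. It assigns to every nonempty record $h$ of length at most $k$ a vector $a_h(x)$ of polynomials of degree at most $d$. After the record $h$, the next outcome is $y$ with probability

$$
p(y\,|\,h,x)=\frac{\|a_{hy}(x)\|^2}{\sum_{y'}\|a_{hy'}(x)\|^2}. \tag{6}
$$

The output is a function of the complete record. Complex vectors may be regarded as real vectors of twice the dimension.

A scheme is *regular* if all its denominators are positive for all $h$ and $x$. Appending a constant coordinate $\eta>0$ to each $a_h$ makes any scheme regular. As $\eta\to0$, the distribution of the record converges to the original one on every input where the latter is defined.

Each oracle call raises the degree of the unnormalized amplitudes by at most one [8], and the other gates and projectors do not depend on $x$. An LQC with $d$ calls and $r$ intermediate rounds therefore gives a scheme of degree $d$ with $r+1$ stages.

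Conversely, *every scheme of degree $d$ with $r+1$ stages can be reproduced to any accuracy by an LQC with $r$ intermediate rounds and $d$ calls in total.* The calls need not be repeated in each stage, because nonunitary gates can undo a measurement, an effect also used in Refs. [5,9].

To prove this, use $d$ calls as in Ref. [7] to prepare a state proportional to

$$
v_x=\sum_{|S|\le d}\Big(\prod_{i\in S}x_i\Big)|S\rangle .
$$

There are matrices $A_h$, independent of $x$, such that $a_h(x)=A_hv_x$. Add a qubit with basis states "keep" and "used", initially in "keep". In each stage apply the linear map

$$
|h\rangle|\mathrm{keep}\rangle v\mapsto\sum_y|hy\rangle\big(|\mathrm{used}\rangle A_{hy}v+\eta\,|\mathrm{keep}\rangle v\big),\qquad
|h\rangle|\mathrm{used}\rangle v\mapsto0, \tag{7}
$$

and measure $y$. The weights are proportional to $\|a_{hy}(x)\|^2+\eta^2\|v_x\|^2$. Since $\|v_x\|$ is constant, these are the weights of a regularized scheme. After the measurement, the "keep" component is again a nonzero multiple of $v_x$, so the next stage can proceed.

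Any linear map on qubits is proportional to a block of a unitary with one extra flag qubit. That unitary can be approximated by qubit gates, and Eq. (4) selects the block to any accuracy. For fixed $\eta$ there are finitely many inputs and records, and all ideal denominators are positive. The outcome probabilities therefore converge as the approximation improves. Taking $\eta$ small completes the proof.

It is now enough to describe algorithms as schemes.

### B. LQC algorithm for parity

Let $r,d\ge1$. By adding a constant entry $+1$ if necessary, take the input to have an even length $M\le2N$. Appendix A constructs a nonzero real polynomial $g$ of degree at most $d$ such that, for uniform $u\in\{\pm1\}^M$,

$$
\mathbb E\Big[\Big(\sum_iu_i\Big)^2g(u)^2\Big]\le\frac{300M}{d}\,\mathbb E\big[g(u)^2\big]. \tag{8}
$$

Put $\beta=\pi/(d+2)$ and $w_k=\sin[(k+1)\beta]$. The algorithm keeps an estimate $c$ and a width $L>0$, and runs as follows.

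(i) In stage 0, draw $z\in\{\pm1\}^M$ with amplitude $g(z_1x_1,\dots,z_Mx_M)$. The remaining stages will find the integer $s=\sum_iz_ix_i$. Set $c=0$ and $L=\sqrt{300M/d}$.

(ii) In each of the stages $1,\dots,r$, draw $y\in\{0,\dots,d+1\}$ with amplitude

$$
\sum_{k=0}^dw_k\,e^{-ik\phi_y}\,[L+i(s-c)]^k\,[L-i(s-c)]^{d-k},\qquad\phi_y=2\beta y. \tag{9}
$$

(iii) After each such outcome, replace $(c,L)$ by

$$
c'=c+\frac{L\cos\beta\sin\phi_y}{1+\cos\beta\cos\phi_y},\qquad
L'=\frac{L\sin\beta}{1+\cos\beta\cos\phi_y}. \tag{10}
$$

(iv) Take the integer nearest to the final $c$ as the value of $s$, and output $(-1)^{(M-s)/2}\prod_iz_i$. If that integer is odd, output anything.

For a fixed record, all the amplitudes are polynomials of degree at most $d$ in $x$. The algorithm therefore needs $d$ calls. Its output equals $\mathrm{par}(x)$ whenever $s$ is found correctly.

To analyze it, define

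$$
\Phi=\frac{L^2+(s-c)^2}{L},\qquad e^{i\theta}=\frac{L+i(s-c)}{L-i(s-c)} .
$$

For every $x$, the string $(z_ix_i)_i$ produced in step (i) has distribution proportional to $g^2$. By Eq. (8), the initial value of $\Phi$ has mean at most $2\sqrt{300M/d}$.

In step (ii), the probability of $y$ is proportional to $|\sum_kw_ke^{ik(\theta-\phi_y)}|^2$. This is phase estimation with the sine state [10]. Summing over the $d+2$ equally spaced angles removes every nonzero frequency of absolute value at most $d+1$. Hence

$$
\mathbb E_y\cos(\theta-\phi_y)=\frac{\sum_kw_kw_{k+1}}{\sum_kw_k^2}=\cos\beta, \tag{11}
$$

where we used $w_{k-1}+w_{k+1}=2w_k\cos\beta$ and $w_{-1}=w_{d+1}=0$.

Substituting Eq. (10) and writing $t=s-c$ gives the new value of $\Phi$:

$$
\Phi'=\frac{(1+\cos\beta\cos\phi_y)t^2-2Lt\cos\beta\sin\phi_y+L^2(1-\cos\beta\cos\phi_y)}{L\sin\beta}
=\Phi\,\frac{1-\cos\beta\cos(\theta-\phi_y)}{\sin\beta}. \tag{12}
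$$

The last factor is the Doppler factor of a Lorentz boost with velocity $\cos\beta$. By Eq. (11), its conditional mean is exactly $\sin\beta$.

An error in step (iv) requires $|s-c|\ge1/2$, and then $\Phi\ge2|s-c|\ge1$. Markov's inequality gives

$$
P_{\rm err}\le2\sqrt{\frac{300M}d}\,\sin^r\!\frac{\pi}{d+2}\le\frac{35\,\pi^r\sqrt M}{d^{\,r+1/2}}. \tag{13}
$$

For $d=\lceil100M^{1/(2r+1)}\rceil$ this is at most $3.5(\pi/100)^r<0.11$. For $r=0$ one simply reads all $N$ bits. This proves the upper bound for parity in Eq. (1).

### C. LQC algorithm for counting

First take $d=1$, omit step (i), and start from $s=\sum_ix_i$, $c=0$, $L=N$. Then $\Phi\le2N$ initially, and each stage multiplies its mean by $\sqrt3/2$. Thus *one oracle call and $O(\log N)$ rounds determine the count exactly, with bounded error.*

For general $r\ge1$, pad the input so that $N=2^n$. We recover the count from $n+1$ signed sums. Let $I_0=\{1,\dots,N\}$ and $M_j=2^{n+1-j}$. Given sign strings $z^{(j)}\in\{\pm1\}^{M_j}$, define the following for $j=0,\dots,n$.

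(i) Extend the list $(x_i)_{i\in I_j}$ to length $M_j$ with entries $+1$. Let $u^{(j)}$ be its entrywise product with $z^{(j)}$, and let $s_j$ be the sum of the entries of $u^{(j)}$.

(ii) The signs $z^{(j)}$ divide $I_j$ into two classes. Let $I_{j+1}$ be the smaller one, with a fixed rule for ties, and let $\epsilon_j$ be the sign on the other class.

Then $|I_j|\le2^{n-j}$, and $I_{n+1}$ is empty. If $\kappa_j$ is the known contribution of the padding to $s_j$, we have

$$
\sum_{i\in I_j}x_i=\epsilon_j(s_j-\kappa_j)+2\sum_{i\in I_{j+1}}x_i .
$$

So $s_0,\dots,s_n$ determine the count.

Take $d_j=\lceil400(2N\,2^{-j/2})^{1/(2r+1)}\rceil$, and let $g_j$ satisfy Eq. (8) with parameters $M_j$ and $d_j$. In stage 0, draw all the sign strings together with amplitude $\prod_jg_j(u^{(j)})$. For fixed $x$ the map $(z^{(j)})_j\mapsto(u^{(j)})_j$ is a bijection, since it can be inverted in order of increasing $j$. The strings $u^{(j)}$ are therefore independent, with distributions proportional to $g_j^2$.

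In the later stages, estimate all the $s_j$ in parallel by taking products of the amplitudes in Eq. (9). By Eq. (13), the total error is at most

$$
\sum_{j\ge0}1.75\,(\pi/400)^r\,2^{-j/4}<0.1 .
$$

The degree of the scheme is

$$
\sum_jd_j\le n+1+\frac{400(2N)^{1/(2r+1)}}{1-2^{-1/(4r+2)}}=O\big(rN^{1/(2r+1)}\big),
$$

because $n\le(2r+1)N^{1/(2r+1)}$. This proves the upper bound for counting in Eq. (1).

## IV. $Q_r(\mathrm{PARITY}_N)=\Theta(N^{1/(2r+1)})$

We now prove the matching lower bound. It places no limit on the numbers of qubits, hybits or Lorentz gates, or on the number of qubits read in a round. Throughout, $d\ge1$.

We use the recently proved asymptotic Gotsman–Linial bound [11]. If a real polynomial $p$ of degree at most $d$ has no zero on $\{\pm1\}^m$, then

$$
\sum_{i=1}^m\Pr_x\big[\operatorname{sgn}p(x)\ne\operatorname{sgn}p(x^{(i)})\big]\le8d\sqrt m. \tag{14}
$$

Here $x$ is uniform and $x^{(i)}$ is $x$ with entry $i$ reversed. Since Ref. [11] is a preprint, a proof is included in Appendix B.

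### A. Sensitivity of one stage

Consider one stage of a regular scheme of degree $d$. Let $p(x)$ be its vector of outcome probabilities, and let $a(x)$ be the real vector obtained by stacking its vectors $a_y(x)$.

Divide the variables into $B$ blocks. Choose $x$ uniformly, and obtain $x'$ by resampling a uniformly chosen block. We claim that

$$
\mathbb E\,\|p(x)-p(x')\|_1\le\frac{51\,d}{\sqrt B}. \tag{15}
$$

Let $\vartheta\in[0,\pi]$ be the angle between $a(x)$ and $a(x')$. The corresponding pure states have trace distance $\sin\vartheta$, so $\|p(x)-p(x')\|_1\le2\vartheta$. For a standard Gaussian vector $\gamma$, the numbers $\gamma\cdot a(x)$ and $\gamma\cdot a(x')$ have opposite signs with probability $\vartheta/\pi$ [12].

To pass from single variables to blocks we use the argument of Peres [13]. Take independent uniform strings $u,v$. For $\xi\in\{\pm1\}^B$, let $x(\xi)$ agree on block $b$ with $u$ if $\xi_b=1$, and with $v$ otherwise. For uniform $\xi$ and $b$, the pair $(x(\xi),x(\xi^{(b)}))$ has the same distribution as $(x,x')$.

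The polynomial $\xi\mapsto\gamma\cdot a(x(\xi))$ has degree at most $d$ and almost surely has no zero on the cube. By Eq. (14), its sign changes with probability at most $8d/\sqrt B$. Since $16\pi<51$, Eq. (15) follows.

### B. Correlation of many stages with parity

For a regular scheme with output $\pm1$, let $f(x)$ be the mean output. Let $\Delta_k(m)$ be the supremum of $|\mathbb E_x[\mathrm{par}(x)f(x)]|$ over regular schemes of degree $d$ with $k$ stages on $2^m$ variables, with $x$ uniform. We prove that

$$
\Delta_k(m)\le(160\sqrt d)^k\,2^{-m/4}\qquad(k,m\ge0). \tag{16}
$$

For $k=0$ the output is constant and $\Delta_0(m)=0$. For $k\ge1$ write $f(x)=\sum_yp(y|x)f_y(x)$, where $f_y$ is the mean output of the remaining $k-1$ stages.

Choose a variable uniformly at random. For $0\le l\le m$, let $S_l$ be the dyadic block of $2^{m-l}$ variables that contains it, and put $S_{m+1}=\varnothing$. Let $p_l$ be the average of $p$ over the variables in $S_l$. Then $p_0$ is a constant probability vector, and

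$$
p=p_0+\sum_{l=1}^{m+1}(p_l-p_{l-1}).
$$

The difference $p_l-p_{l-1}$ is the average of $p-p_{l-1}$ over $S_l$. The block $S_{l-1}$ is uniform among $2^{l-1}$ blocks. Convexity and Eq. (15) therefore give

$$
\delta_l:=\mathbb E\|p_l-p_{l-1}\|_1\le\mathbb E\|p-p_{l-1}\|_1\le\min\{2,\;73\,d\,2^{-l/2}\}, \tag{17}
$$

where the mean is over $x$ and the chosen variable.

For $l\le m$, the difference $p_l-p_{l-1}$ does not depend on the variables in $S_l$. Once the other variables are fixed, each $f_y$ comes from a regular scheme with $k-1$ stages on $2^{m-l}$ variables. Averaging over $S_l$ first, and using $|f_y|\le1$ for the last term, we obtain

$$
|\mathbb E[\mathrm{par}\cdot f]|\le\Delta_{k-1}(m)+\sum_{l=1}^m\delta_l\,\Delta_{k-1}(m-l)+\delta_{m+1}
\le(160\sqrt d)^{k-1}2^{-m/4}\Big(1+\sum_{l=1}^{m+1}2^{l/4}\delta_l\Big).
$$

Put $\rho=\sqrt{73d/2}$ and split the last sum at $2^{l/4}=\rho$. By Eq. (17), each part is bounded by a geometric series with largest term at most $2\rho$ and ratio $2^{-1/4}$. The bracket is thus at most

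$$
1+\frac{4\rho}{1-2^{-1/4}}<160\sqrt d .
$$

This completes the induction.

### C. The first stage

Equation (16) alone gives the exponent $1/(2r+2)$. To reach $1/(2r+1)$, we treat the first stage separately. We use a hybrid argument [14] under an input distribution adapted to the algorithm.

Suppose that $d$ calls and $r$ intermediate rounds compute $\mathrm{PARITY}_N$, and first let $N$ be a power of two. After regularization, $\mathrm{par}(x)f(x)\ge0.3$ for every $x$. Let $B$ be the power of two with $400d\le B<800d$. If $N<B$, the bound in Eq. (18) below already holds. Otherwise divide the variables into $B$ equal blocks.

Let $a(x)$ be the stacked vector of stage 0. Each monomial meets at most $d$ blocks. By Parseval's identity there is a block $S$ such that the average $\bar a$ of $a$ over $S$ satisfies

$$
\mathbb E\|a-\bar a\|^2\le\frac dB\,\mathbb E\|a\|^2 .
$$

Define two probability distributions on pairs $(x,y)$ by

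$$
\mu(x,y)\propto\|a_y(x)\|^2,\qquad\bar\mu(x,y)\propto\|\bar a_y(x)\|^2 .
$$

In the space of vector-valued functions, $\bar a$ is an orthogonal projection of $a$. The sine of the angle between them is therefore at most $\sqrt{d/B}$. The trace-distance bound gives $\|\mu-\bar\mu\|_1\le2\sqrt{d/B}\le0.1$.

Under $\mu$, the conditional distribution of $y$ given $x$ is exactly $p(y|x)$. Hence $\mathbb E_\mu[\mathrm{par}(x)f_y(x)]\ge0.3$.

Under $\bar\mu$, the $N/B$ variables in $S$ are uniform and independent of $y$ and of the other variables. Applying Eq. (16) to the remaining $r$ stages gives

$$
0.2\le\mathbb E_{\bar\mu}[\mathrm{par}(x)f_y(x)]\le(160\sqrt d)^r(B/N)^{1/4}.
$$

It follows that

$$
N\le5\times10^5\,d\,(160^2d)^{2r}. \tag{18}
$$

For general $N$, fix fewer than half of the variables so that a power of two remains. Since parity cannot be computed without calls, we conclude that

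$$
Q_r(\mathrm{PARITY}_N)\ge10^{-6}\,N^{1/(2r+1)}
$$

for all $N$ and $r$. The count determines the parity, so the bound also applies to counting. Setting $d=1$ in Eq. (18) shows that a single call requires $\Omega(\log N)$ rounds. Result 1 is proved.

## V. $\mathrm{BLQP}[r]=\mathrm{BPP}^{\mathrm{PP}}_{\parallel r}$

We now return to polynomial time, where all gates are counted. A machine for $\mathrm{BPP}^{\mathrm{PP}}_{\parallel r}$ is a bounded-error randomized polynomial-time machine that sends $r(n)$ batches of queries to a language in PP. It must write a whole batch before seeing any answer to that batch. A language is in $\mathrm{BP}\cdot\mathrm{PP}$ if it is decided with bounded error by one PP predicate of the input and a polynomial-length random string.

Recall that a GapP function is a difference of two $\sharp\mathrm P$ functions. We use three published facts, each of which holds relative to every oracle.

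**(F1)** Every language in PP is decided by uniform polynomial-size postselected quantum circuits. The error can be made exponentially small, and the postselected event has probability at least $2^{-\mathrm{poly}(n)}$ [1].

**(F2)** GapP contains the polynomial-time integer functions. It is closed under subtraction, uniform sums of exponentially many terms, and uniform products of polynomially many factors. Positivity of a GapP function is a PP predicate [15].

**(F3)** A language decided in deterministic polynomial time with a constant number of batches of PP queries is in PP [16].

### A. Proof of $\mathrm{BPP}^{\mathrm{PP}}_{\parallel r}\subseteq\mathrm{BLQP}[r]$

This direction follows the constructions of Refs. [3,5], with the rounds counted. The LQC proceeds as follows.

(i) In stage 0, produce all the random bits of the classical machine by measuring qubits in the state $H|0\rangle$.

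(ii) In stage $j=1,\dots,r$, compute batch $j$ reversibly from the record. Run the circuit of (F1) on each query, using fresh qubits. Replace its postselection by Eq. (4) with a sufficiently large polynomial $k$, and measure the answer qubits.

(iii) In stage $r$, also compute the decision of the classical machine from the answer qubits, just before the measurement.

Once the record is fixed, the queries in a batch are classical strings. Their circuits are in a product state, so Eq. (5) normalizes each of them separately. Each answer therefore has exponentially small error, and so does the whole simulation. The classical machine may first be amplified by running copies in the same batches. This proves the inclusion.

### B. Proof of $\mathrm{BLQP}[r]\subseteq\mathrm{BPP}^{\mathrm{PP}}_{\parallel r}$

A round may read polynomially many correlated qubits. Sampling them one at a time would use polynomially many batches. We show that *one batch suffices to sample the whole outcome to any inverse-polynomial accuracy*. The random rescaling used below is adapted from precision sampling in streaming algorithms [17].

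Fix the input and the record, and let $y\in\{0,1\}^m$ range over the next outcomes. By Appendix C, their weights agree with a nonnegative GapP function $A(y)$, up to a common factor and an exponentially small relative error. Zero weights are preserved exactly. Put $Z=\sum_yA(y)$ and $p_y=A(y)/Z$.

Let $K\ge8$ be a polynomially bounded integer, and set $\delta=1/K$ and $q=K+1$. Take the least $\ell$ with $2^\ell\ge K^22^m$. One trial consists of the following steps.

(i) Choose pairwise independent uniform numbers $U_y\in\{1,\dots,2^\ell\}$. A random affine map over the field with $2^\ell$ elements describes them with $2\ell$ random bits. Define

$$
X_y=\big(\delta\,p_y\lfloor2^\ell/U_y\rfloor\big)^q .
$$

(ii) Ask whether $\sum_yX_y\ge1$. In the same batch ask, for each $i$, whether $\sum_{y:y_i=1}X_y>\sum_{y:y_i=0}X_y$.

(iii) If the first answer is yes, accept the trial and output the string formed by the other $m$ answers.

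After multiplication by $(KZ)^q$, each query compares two GapP functions. By (F2), these are PP queries.

To analyze a trial, write $U_y=\lceil2^\ell u\rceil$ with $u$ uniform on $(0,1]$. Then

$$
\mathbb E\min\{1,X_y\}\le\int_0^1\min\{1,(\delta p_y/u)^q\}\,du\le\frac q{q-1}\,\delta p_y=(1+\delta)\delta p_y. \tag{19}
$$

Acceptance implies $\sum_y\min\{1,X_y\}\ge1$. Its probability is thus at most $(1+\delta)\delta$.

If $p_y>0$, then $X_y\ge1$ exactly when $U_y\le2^\ell/\lceil1/(\delta p_y)\rceil$. Therefore

$$
\Pr[X_y\ge1]\ge\frac{\delta p_y}{1+\delta p_y}-2^{-\ell}\ge(1-\delta)\delta p_y-2^{-\ell}.
$$

By pairwise independence, Eq. (19) remains valid for each $y'\ne y$ after conditioning on $U_y$. So, conditionally on $X_y\ge1$, we have $\sum_{y'\ne y}X_{y'}<1$ with probability at least $1-2\delta$. In that event $X_y$ exceeds all the other terms together, and the trial accepts and outputs $y$. Hence

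$$
\Pr[\text{accept and output }y]\ge(1-3\delta)\delta p_y-2^{-\ell}. \tag{20}
$$

Summing Eq. (20) shows that a trial accepts with probability at least $\delta(1-4\delta)\ge\delta/2$. Combining Eq. (20) with the upper bound on acceptance gives

$$
\Pr[\text{output }y\mid\text{accept}]\ge(1-4\delta)p_y-\delta2^{-m}.
$$

The output of an accepted trial is therefore within total variation distance $5\delta$ of $p$. Run $2K^2$ independent trials in one batch and use the first accepted one. All trials fail with probability at most $e^{-K}\le\delta$, so the total error is at most $6\delta$.

Apply this sampler to each of the $r+1$ stages with $K=200(r+1)$. The simulated record is within distance $0.03+2^{-\mathrm{poly}(n)}$ of the true record. Parallel repetition restores the success probability to $2/3$. Thus $\mathrm{BLQP}[r]\subseteq\mathrm{BPP}^{\mathrm{PP}}_{\parallel(r+1)}$.

Finally, any constant number $c$ of consecutive batches can be merged into one. Given a configuration of the classical machine, including its random bits, ask whether the $j$th answer it will receive during the next $c$ batches is yes. By (F3) this is a PP question, and it can be asked for all $j$ at once. Hence

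$$
\mathrm{BPP}^{\mathrm{PP}}_{\parallel cr}=\mathrm{BPP}^{\mathrm{PP}}_{\parallel r}.
$$

Since $r+1\le2r$, Eq. (2) follows. By (F3) again, $\mathrm{BPP}^{\mathrm{PP}}_{\parallel1}=\mathrm{BP}\cdot\mathrm{PP}$. This proves Result 2, and the proof holds relative to every oracle. In particular, any constant number of intermediate rounds can be replaced by one round that only tosses fair coins.

### C. The hierarchy of measurement rounds

One direction of Eq. (3) follows from the relativized Eq. (2). For the other, let $m(n)=r'(n)\lceil\log_2n\rceil$ for $n\ge2$. Call the strings $1^n0w$ with $w\in\{0,1\}^{m(n)}$ the $n$th block. Let $\mathcal L^O$ contain $1^n$ exactly when an odd number of strings in the $n$th block belong to $O$.

A batch of $O(n)$ threshold queries reveals the next $\lceil\log_2n\rceil$ binary digits of this count. Thus $r'+1$ batches decide $\mathcal L^O$. Relative to every $O$, the language lies in both $\mathrm P^{\sharp\mathrm P}$ and $\mathrm{BLQP}[r']$.

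Now let $r'/r$ be unbounded. Fix a uniform circuit family with $r(n)$ intermediate rounds and at most $n^c$ calls for large $n$. Suppose it is well defined and decides $\mathcal L^O$ on a set of oracles of positive measure. By the Lebesgue density theorem, we can fix finitely many oracle bits so that this set has conditional measure greater than $0.9$.

Choose a large $n$ whose block avoids those bits and for which

$$
(160\,n^{c/2})^{r(n)+1}\,2^{-m(n)/4}<0.1 .
$$

By averaging, we can fix all bits outside this block so that the circuit is well defined and correct for more than $90\%$ of the assignments to the block. The regularized scheme then has correlation at least $0.9\times0.3-0.1=0.17$ with parity. This contradicts Eq. (16).

There are countably many circuit families and round bounds, so Eq. (3) holds for all of them with probability one. Taking $r'(n)=n\,r(n)$ also shows that $\mathrm{BLQP}[r]$ does not contain $\mathrm P^{\sharp\mathrm P}$ relative to $O$. Result 3 is proved.

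The same threshold search, together with Eq. (18), shows that counting the solutions of an $n$-variable black box in polynomial time takes exactly $\Theta(n/\log n)$ rounds.

### D. Relation to $\mathrm P^{\sharp\mathrm P}$

With no intermediate round, the answer is the sign of the accepting weight minus the rejecting weight. By Appendix C and (F2), this is a PP predicate. The reverse inclusion follows from (F1) and Eq. (4). Hence $\mathrm{BLQP}[0]=\mathrm{PP}$, as for the nonunitary models of Refs. [1,4].

Under its original definition, the equality $\mathrm{BLQP}=\mathrm P^{\sharp\mathrm P}$ is therefore equivalent to $\mathrm{PP}=\mathrm P^{\sharp\mathrm P}$. That equality is unproved, and it fails relative to an oracle [18]. One intermediate round already gives the whole polynomial hierarchy, since $\mathrm{PH}\subseteq\mathrm{BP}\cdot\mathrm{PP}$ [19]. The union over all round bounds is $\mathrm{BPP}^{\mathrm{PP}}$.

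The class $\mathrm P^{\sharp\mathrm P}=\mathrm P^{\mathrm{PP}}$ is recovered exactly if one allows polynomially many rounds but requires that, on each input, a single complete record has probability at least $2/3$. The construction of Sec. V A without coins has this property. Conversely, along that record each outcome has conditional probability at least $2/3$, so each of its bits can be found by comparing two GapP functions. This is analogous to the characterization of $\mathrm P^{\mathrm{PP}}$ by majority gates in Ref. [6].

## VI. Comparison between LQC and Quantum Computing with Postselection

### A. Adaptive postselection

Consider qubit circuits with postselection and $r$ intermediate rounds of ordinary measurement. This is the model of Ref. [5] with the rounds counted.

Our algorithms use hybits only to approximate a projector through Eq. (4), so they also run in this model. Our lower bounds use only linearity of the gates. Our classical simulation also uses the arithmetic form of their entries, which projectors share. Results 1–3 therefore hold without change for adaptive postselection.

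In particular, the two models decide the same languages for every round bound. The "super-postselection" of Ref. [3] does not enlarge the class.

### B. Non-collapsing measurements

The class PDQP of Aaronson, Bouland, Fitzsimons and Lee [20] is defined by a classical polynomial-time machine that submits one quantum circuit with ordinary intermediate measurements. It receives a computational-basis sample of the state after each step. These samples do not disturb the state, so they are independent once the ordinary outcomes are fixed. The best upper bound known to us is $\mathrm{BPP}^{\mathrm{PP}}$ [6,20].

Take the circuit over $H$, $T$ and controlled-$\sigma_z$. An LQC simulates it in two stages. Stage 0 runs it with deferred measurements and reads all the ordinary outcomes. Stage 1 prepares, for each step, a separate copy of the circuit up to that step, postselected on the recorded outcomes. It then applies the classical postprocessing to these copies.

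Each postselected event has nonzero probability, which is at least $2^{-\mathrm{poly}(n)}$ by Appendix C. Equation (4) thus implements it with exponentially small error. Result 2 gives

$$
\mathrm{PDQP}\subseteq\mathrm{BLQP}[1]=\mathrm{BP}\cdot\mathrm{PP}.
$$

One randomized PP query replaces polynomially many adaptive ones.

## VII. Summary

The power of LQC is governed by how often it is measured. With $r\ge1$ intermediate rounds its class is $\mathrm{BPP}^{\mathrm{PP}}_{\parallel r}$. Constant factors in $r$ never matter, while every unbounded factor matters relative to a random oracle. In the black-box setting, $d$ calls and $r$ rounds compute the parity of $[\Theta(d)]^{2r+1}$ bits, and no more.

Two points are left open. For exact counting with growing $r$, our upper and lower bounds differ by a factor $O(r)$. Also, the query-optimal algorithms of Sec. III have not been optimized for their number of other gates.

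## Appendix A: The polynomial for the first stage

We prove Eq. (8) for even $M$ and $d\ge1$. Write $s=\sum_iu_i$. If $d<8$, take $g=1$. If $d>M$, take the indicator of $s=0$, which has degree at most $M$.

Otherwise let $t=\lfloor d/8\rfloor$, so that $t\ge d/16$ and $4t\le M/2$. The polynomials

$$
e_j=\binom Mj^{-1/2}\sum_{|S|=j}\prod_{i\in S}u_i
$$

are orthonormal and satisfy $se_j=b_je_{j-1}+b_{j+1}e_{j+1}$, with $b_j=\sqrt{j(M-j+1)}$. Put $\alpha_k=\min\{k,2t-k\}$ and $g=\sum_{k=0}^{2t}(-1)^k\alpha_ke_{2k}$. Then $g$ has degree at most $d$, and

$$
\mathbb E g^2=\frac{2t^3+t}3,\qquad
sg=\sum_{k=0}^{2t-1}(-1)^k\big[b_{2k+2}(\alpha_k-\alpha_{k+1})+(b_{2k+1}-b_{2k+2})\alpha_k\big]e_{2k+1}.
$$

For $j\le4t$ we have $\sqrt{jM/2}\le b_j\le2\sqrt{tM}$ and $|b_{j+1}^2-b_j^2|=|M-2j|\le M$. The first term in the bracket is thus at most $2\sqrt{tM}$ in absolute value.

The second term vanishes for $k=0$. For $k\ge1$ we have $|b_{2k+1}-b_{2k+2}|\le\sqrt{M/(4k)}$ and $\alpha_k\le\sqrt{kt}$, so it is at most $\sqrt{tM}/2$. Therefore

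$$
\frac{\mathbb E[s^2g^2]}{\mathbb E[g^2]}\le\frac{2t\cdot(25/4)\,tM}{2t^3/3}=\frac{75M}{4t}\le\frac{300M}d .
$$

## Appendix B: Average sensitivity of a threshold function

This appendix proves Eq. (14). The result is due to Ref. [11], and we claim no novelty for the statement or the method. Let $\mathcal I$ be its left side. We may assume $d\le\sqrt m$, since always $\mathcal I\le m$.

Work with functions on $\{\pm1\}^m$ and the standard inner product. Let $F_k$ consist of the functions $\sqrt{|p|}\,g$ with $\deg g\le k$, and put $F_{-1}=0$. Let $\Pi_k$ be the orthogonal projector onto the complement of $F_{k-1}$ in $F_k$. It has rank $\binom mk$. The real symmetric matrix

$$
R=\sum_k(k-m/2)\Pi_k
$$

satisfies $\sum_{x,y}R_{xy}^2=m2^m/4$. Let $D_j$ be the part of this sum over pairs at Hamming distance $j$.

Multiplication by $x_i$ is a symmetric orthogonal operator $Z_i$ that maps $F_k$ into $F_{k+1}$. Hence $Z_i=Z_++Z_0+Z_-$, where the three parts change $k$ by $1$, $0$ and $-1$. It follows that

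$$
2i\,[R,Z_i]=2i(Z_+-Z_-)=e^{i\pi R/2}Z_ie^{-i\pi R/2}-e^{-i\pi R/2}Z_ie^{i\pi R/2},
$$

so $\|[R,Z_i]\|\le1$. The entries of this commutator are $R_{xy}(y_i-x_i)$. Thus $|R_{xy}|\le1/2$ for neighboring $x,y$. Summing the squared Hilbert–Schmidt norms over $i$ gives $\sum_jjD_j\le m2^m/4=\sum_jD_j$. This implies $\sum_{j\ge2}D_j\le D_0$, and so

$$
D_1\ge m2^m/4-2D_0. \tag{B1}
$$

Let $G$ be multiplication by $\mathrm{par}(x)\operatorname{sgn}p(x)$. Parity is orthogonal to every polynomial of degree less than $m$. Therefore $\Pi_jG\Pi_k=0$ when $j+k<m-d$.

The numbers $2^{-m}\|\Pi_jG\Pi_k\|_{\rm HS}^2$ form a probability distribution on pairs $(j,k)$ with binomial marginals. Under it, $J=j-m/2$ and $J'=m/2-k$ have the same distribution, and $J+d\ge J'$. For $a\ge b$ one has $(a-b)^2\le2(a|a|-b|b|)$. Hence

$$
\mathbb E(J-J')^2+d^2=\mathbb E(J+d-J')^2\le2\,\mathbb E\big[(J+d)|J+d|-J|J|\big]\le4d\,\mathbb E|J|+2d^2 .
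$$

Since $\mathbb E|J|\le\sqrt m/2$ and $d\le\sqrt m$, we obtain

$$
\|RG+GR\|_{\rm HS}^2=2^m\,\mathbb E(J-J')^2\le3d\sqrt m\,2^m. \tag{B2}
$$

There are $\mathcal I2^m$ ordered pairs of neighbors on which $p$ changes sign. Let $D_*$ be the sum of $R_{xy}^2$ over them. On these pairs and on the diagonal we have $G_{xx}=G_{yy}$, so $(RG+GR)_{xy}=\pm2R_{xy}$. Equation (B2) gives $4(D_0+D_*)\le3d\sqrt m\,2^m$.

Each other pair of neighbors contributes at most $1/4$ to $D_1$, so $D_1\le(m-\mathcal I)2^m/4+D_*$. With Eq. (B1), this yields $\mathcal I2^m/4\le2D_0+D_*$. Thus $\mathcal I\le6d\sqrt m$, which implies Eq. (14).

## Appendix C: Integer weights for a Lorentz circuit

Let $\omega=e^{i\pi/4}$. Twice any entry of any of our gates lies in $\mathbb Z[\omega]$, and the projectors have entries $0$ and $1$.

Consider the weight $W$ of a record in a circuit with $t$ gates. Expand $4^tW$ as a sum over pairs of computational paths, as in Ref. [3]. The coefficients of each term in the basis $1,\omega,\omega^2,\omega^3$ are integers computable in polynomial time. Since $W$ is real and $\sqrt2=\omega-\omega^3$, (F2) gives

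$$
4^tW=u+v\sqrt2 .
$$

Here $u$ and $v$ are GapP functions of the input and the record, and $|u|,|v|\le2^b$ for a polynomial $b$.

If $W=0$, then $u=v=0$. Otherwise $|u^2-2v^2|\ge1$, so $u+v\sqrt2\ge2^{-b-2}$. In particular, every nonzero weight is at least $2^{-\mathrm{poly}(n)}$.

For a polynomial $\lambda>2b+2$, define the GapP function

$$
A=2^\lambda u+\lfloor2^\lambda\sqrt2\rfloor v .
$$

It vanishes when $W=0$. Otherwise it is positive and approximates $2^\lambda4^tW$ with relative error at most $2^{2b+2-\lambda}$, which can be made exponentially small.
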